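# All C-metrics of Non-Linear Electrodynamics and Their Thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged C-metrics are known in conformally invariant electrodynamics, such as ModMax, and in the electric sector of RegMax. We find all of them, for an arbitrary Lagrangian $\mathcal L(\mathcal S,\mathcal P)$ with strictly convex energy. They come from exactly two families of constitutive laws. The first has a free function and contains a causal, duality-invariant theory that reduces to both ModMax and electric RegMax. The second gives dyons whose ratio of electric to magnetic flux varies over the horizon. The Born–Infeld and Euler–Heisenberg theories have no charged C-metric. We construct the accelerated AdS black holes of both families and derive a first law that is exact in the acceleration and the couplings. We also show that in the non-conformal case the conformal mass cannot obey the first law with the Hawking–Ross potential, however time is normalized.

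## I. Introduction

Non-linear electrodynamics (NLE) replaces Maxwell's Lagrangian by a general function of the two field invariants. In spherical symmetry the Einstein–NLE equations reduce to quadratures for any such function. With less symmetry, the existence of exact solutions depends strongly on the theory.

Acceleration is the simplest example. Barrientos, Cisterna, Kubizňák and Oliva [1] found the first accelerated black hole in NLE, the dyonic AdS C-metric of ModMax theory [2], and established its first law. They asked which other theories have such solutions.

Two answers have appeared since. Hale, Kubizňák, Svítek and Tahamtan [3] found an electric C-metric in RegMax, a theory $\mathcal L(\mathcal S)$ that Tahamtan had singled out in a study of Robinson–Trautman spacetimes [4]. They asked whether RegMax has a duality-invariant extension. Ortaggio [5] showed that static Einstein–Maxwell solutions, including the C-metric, carry over to any conformally invariant NLE. ModMax and RegMax remain the two cases used in recent applications [6]. The thermodynamics of the RegMax solution was studied in [7], where the electrostatic potential was found to acquire an unexplained modification.

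Here we answer the question of [1] for metrics of C-metric form. We leave the Lagrangian free and treat the constitutive law as an unknown. Theorems 1 and 2 give the complete list of solutions, which includes new dyonic black holes in non-conformal theories. Theorem 3 gives an exact first law for all of them and reduces to that of [1] for ModMax. Theorem 4 shows why the method of [1] fails beyond the conformal case.

## II. Theories of NLE and two special families

We use the action

$$
I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big(R+\frac6{\ell^2}-4\mathcal L(\mathcal S,\mathcal P)\Big),\tag{1}
$$

with $\mathcal S=\frac12F_{\mu\nu}F^{\mu\nu}$ and $\mathcal P=\frac12F_{\mu\nu}(*F)^{\mu\nu}$. Parity invariance is not assumed.

A non-null field has an orthonormal frame in which $F=E\,e^1\wedge e^0+B\,e^2\wedge e^3$. Then $\mathcal S=B^2-E^2$ and $\mathcal P^2=4E^2B^2$. Define

$$
D=-\frac{\partial\mathcal L}{\partial E},\qquad H=\frac{\partial\mathcal L}{\partial B},\qquad \mathcal H=ED+\mathcal L .
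$$

In terms of the two-component vectors $\mathbf D=(D,B)$ and $\mathbf E=(E,H)$, the constitutive law is

$$
\mathbf E=\nabla\mathcal H(\mathbf D).\tag{2}
$$

With $\tilde F=-H\,e^1\wedge e^0+D\,e^2\wedge e^3$, the field equations are

$$
dF=d\tilde F=0,\qquad
G^a{}_b-\frac3{\ell^2}\delta^a_b=2\,\mathrm{diag}\big(-\mathcal H,\,-\mathcal H,\,\mathbf E\cdot\mathbf D-\mathcal H,\,\mathbf E\cdot\mathbf D-\mathcal H\big).\tag{3}
$$

The charges $\mathbf Q=(Q_e,Q_m)$ are the fluxes of $(\tilde F,F)$ divided by $4\pi$. The theory is conformal when $\mathcal H$ is homogeneous of degree two. It is duality invariant when $\mathcal H$ depends only on $|\mathbf D|$.

Throughout we assume that the energy is strictly convex, in the following sense. The function $\mathcal H$ is $C^1$ on a convex neighbourhood of $\mathbf D=0$ and vanishes at that point together with its gradient. Elsewhere it is $C^2$, with positive definite Hessian $W$. It follows that $\nabla\mathcal H$ is injective and that $\mathbf E\cdot\mathbf D>0$ for $\mathbf D\ne0$.

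Both special families are built from the function

$$
U_b(N)=\int_0^N\frac{n\,dn}{(1+b\sqrt n)^2}=\frac12N^2-\frac45\,bN^{5/2}+\dots,\tag{4}
$$

which is the electrostatic energy of RegMax, with $1/b$ the coupling of [3]. For $b<0$ we require $b\sqrt N>-1$. The families are

$$
\mathcal H=\sum_iU_{b_i}\big(N_i(\mathbf D)\big),\tag{5}
$$

with the following two choices.

* **Type I.** There is one term, and $N$ is any $C^2$ norm on the plane whose unit circle has positive curvature.
* **Type II.** There are two terms, and $N_i=|\mathbf k_i\cdot\mathbf D|$ with linearly independent constant vectors $\mathbf k_1,\mathbf k_2$.

Both are strictly convex, since $U_b''=(1+b\sqrt N)^{-3}$. Type I with $b=0$ consists of the conformal theories.

The duality-invariant member of type I is

$$
\mathcal H=U_b\big(e^{-\gamma/2}\sqrt{D^2+B^2}\big).\tag{6}
$$

For $b=0$ this is ModMax, and for $\gamma=0=B$ it is RegMax. For $b>0$ its Lagrangian can be written with an auxiliary scalar $s\ge0$, in the manner of Russo and Townsend [8]:

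$$
\mathcal L=\frac12\Big(\mathcal S\cosh\Gamma-\sqrt{\mathcal S^2+\mathcal P^2}\,\sinh\Gamma\Big)+\frac1{b^4}\int_0^s\frac{\tau^4d\tau}{(1+\tau)^3},\qquad \Gamma=\gamma+2\ln(1+s).
$$

Indeed, the Legendre transform of the first term is $N^2/[2(1+s)^2]$. The equation for $s$ then gives $s=b\sqrt N$, and (6) follows.

Theory (6) is an instance of the self-dual completions of [9]. Such a completion is causal if $D/E$, evaluated at $B=0$, is at least one and non-decreasing in $E^2$ [9]. Here $D/E=e^\Gamma$, so (6) is causal for $\gamma,b\ge0$.

The simplest type II theory is

$$
\mathcal H=U_{b_1}(|D|)+U_{b_2}(|B|).\tag{7}
$$

It is parity invariant and tends to Maxwell's theory for weak fields.

One notation covers both types. Given a vector $\mathbf q\neq0$, put $\mathbf q_1=\mathbf q$ in type I. In type II, split $\mathbf q=\mathbf q_1+\mathbf q_2$ with $\mathbf k_1\cdot\mathbf q_2=\mathbf k_2\cdot\mathbf q_1=0$. Then set

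$$
z_i=N_i(\mathbf q),\qquad \rho_i=b_i\sqrt{z_i},\qquad \mathbf p_i=\tfrac12\nabla N_i^2(\mathbf q),\tag{8}
$$

so that $\mathbf p_i\cdot\mathbf q_j=z_i^2\delta_{ij}$.

## III. Accelerated charges

We first solve the electromagnetic equations on the background

$$
ds^2=\frac1{\omega^2}\Big(-Y(y)dt^2+\frac{dy^2}{Y(y)}+\frac{dx^2}{X(x)}+X(x)d\varphi^2\Big),\qquad \omega=y-x .\tag{9}
$$

We call this a C-metric for any smooth $X$ and $Y$. We work on a region $x_1<x<x_2$, $x<y<y_2$, with $y_2\ge x_2$, which reaches conformal infinity $\omega=0$. A common shift of $x$ and $y$ arranges $x_1<0<x_2$.

The choice $Y=y^2-A^2$, $X=A^2-x^2$ is flat space in a Rindler frame, and $y=\infty$ is a worldline with acceleration $A$. The result below therefore includes uniformly accelerated point charges.

Call a field *aligned* if it is a combination of $dt\wedge dy$ and $dx\wedge d\varphi$. For such a field, $dF=d\tilde F=0$ says that $\mathbf D=\omega^2\mathbf d(x,\varphi)$ and $\mathbf E=\omega^2\mathbf e(t,y)$. Since (2) is one-to-one, $\mathbf d$ cannot depend on $\varphi$, nor $\mathbf e$ on $t$. What remains is the functional equation

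$$
\nabla\mathcal H\big(\omega^2\mathbf d(x)\big)=\omega^2\mathbf e(y).\tag{10}
$$

**Theorem 1.** *In a theory of type I or II, for every $\mathbf q$, the field*

$$
\mathbf d=\sum_i\frac{\mathbf q_i}{(1+\rho_ix)^2},\qquad \mathbf e=\sum_i\frac{\mathbf p_i}{(1+\rho_iy)^2}\tag{11}
$$

*solves (10) wherever $1+\rho_ix$ and $1+\rho_iy$ are positive. Conversely, suppose a theory admits a smooth non-zero aligned field on (9). Then, on the set of values taken by $\mathbf D$, its constitutive law is that of a type I or type II theory, and the field is (11).*

*Proof.* Put $s_i=\omega/(1+\rho_ix)$. The field (11) has $\mathbf D=\sum s_i^2\mathbf q_i$ and $N_i(\mathbf D)=z_is_i^2$. Since $s_i/(1+\rho_is_i)=\omega/(1+\rho_iy)$, equation (10) becomes

$$
\nabla\mathcal H\Big(\sum_i s_i^2\mathbf q_i\Big)=\sum_i\frac{s_i^2\,\mathbf p_i}{(1+\rho_is_i)^2}.\tag{12}
$$

This holds for (5), by (4) and (8).

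For the converse, note that if $\mathbf d$ or $\mathbf e$ vanishes at one point, then (10) makes both vanish identically. So neither vanishes. Applying $\partial_x+\partial_y$ and $\partial_y$ to (10) gives

$$
W\mathbf d'=\mathbf e',\qquad 2W\mathbf d=2\mathbf e+\omega\mathbf e'.\tag{13}
$$

Hence $\mathbf e\wedge\mathbf e'=(\det W)\,\mathbf d\wedge\mathbf d'$. One wedge product depends only on $y$ and the other only on $x$. They therefore vanish either everywhere or nowhere.

*Case A: they vanish everywhere.* Write $\mathbf d'=\kappa_1(x)\mathbf d$ and $\mathbf e'=\kappa_2(y)\mathbf e$. Then (13) gives $2\kappa_2=\kappa_1(2+\omega\kappa_2)$. If either function has a zero, both vanish identically, and we set $\rho=0$. Otherwise

$$
x+\frac2{\kappa_1(x)}=y+\frac2{\kappa_2(y)} .
$$

Both sides equal the non-zero constant $2/\kappa_1(0)$, which we call $-1/\rho$. Integration gives (11) with one term, and hence (12).

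Set $z^2=\mathbf p\cdot\mathbf q$, which is positive, and $b=\rho/\sqrt z$. Then (12) is the type I law for any norm with $N(\mathbf q)=z$ and $\nabla N(\mathbf q)=\mathbf p/z$. One such norm is given by $N^2=(\mathbf p\cdot\mathbf D)^2/z^2+(\mathbf q\wedge\mathbf D)^2/|\mathbf q|^2$.

*Case B: they vanish nowhere.* Put $\mathbf u=x\mathbf d'+2\mathbf d$ and $\mathbf v=y\mathbf e'+2\mathbf e$. Neither vector vanishes. From (13) we get $W\mathbf u=\mathbf v$. The symmetry of $W$ then yields a relation that does not involve the theory:

$$
\mathbf v(y)\cdot\mathbf d'(x)=\mathbf e'(y)\cdot\mathbf u(x).\tag{14}
$$

The vectors $\mathbf u(0)=2\mathbf d(0)$ and $\mathbf u'(0)=3\mathbf d'(0)$ form a basis. Define a constant matrix $C$ by $C\mathbf u(0)=-\mathbf d'(0)$ and $C\mathbf u'(0)=-\mathbf d''(0)$. Equation (14) and its $x$-derivative at $x=0$ give $\mathbf e'=-C^T\mathbf v$ for $y>0$.

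In that range $\mathbf v$ and $\mathbf v'$ are independent. Indeed, $\mathbf v'=c\mathbf v$ at a point would give $\mathbf e''=c\mathbf e'$ there. Then $\mathbf v'=y\mathbf e''+3\mathbf e'$ would give $3\mathbf e'=2c\mathbf e$, which is excluded.

Equation (14) now reads $\mathbf v(y)\cdot(\mathbf d'+C\mathbf u)=0$, so $\mathbf d'=-C\mathbf u$ for all $x$. The same argument with the roles exchanged extends $\mathbf e'=-C^T\mathbf v$ to all $y$. Thus

$$
(1+xC)\mathbf d'=-2C\mathbf d,\qquad (1+yC^T)\mathbf e'=-2C^T\mathbf e.\tag{15}
$$

Next, $(WC-C^TW)\mathbf u=-W\mathbf d'-C^T\mathbf v=0$. An antisymmetric $2\times2$ matrix with a non-trivial kernel is zero. So $C$ is self-adjoint for the positive form $W$, and is diagonalizable with real eigenvalues $\rho_1,\rho_2$. These are distinct, because $\mathbf d'(0)=-2C\mathbf d(0)$ is not parallel to $\mathbf d(0)$.

Integrating (15) gives (11), where $\mathbf q_i$ and $\mathbf p_i$ are eigenvectors of $C$ and $C^T$. All four are non-zero in Case B, and $\mathbf p_1\cdot\mathbf q_2=\mathbf p_2\cdot\mathbf q_1=0$. The map $(x,y)\mapsto\mathbf D$ has non-zero Jacobian, so $s_1$ and $s_2$ are independent variables in (12). Differentiating with respect to them gives

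$$
W\mathbf q_i=\frac{\mathbf p_i}{(1+\rho_is_i)^3}.\tag{16}
$$

Smoothness of the field keeps $1+\rho_ix$ and $1+\rho_iy$ positive, so $z_i^2:=\mathbf p_i\cdot\mathbf q_i>0$. Equation (12) is then the type II law with $\mathbf k_i=\mathbf p_i/z_i$ and $b_i=\rho_i/\sqrt{z_i}$. ∎

A solution can constrain a theory only at the field values it attains. Natural further assumptions identify the theory itself.

**Corollary.**

1. *If $\mathcal H$ is real analytic for $\mathbf D\ne0$, and aligned fields exist for every ratio of electric to magnetic charge, then the theory is of type I.*
2. *A duality-invariant theory with one non-zero aligned field equals (6) over the range of $|\mathbf D|$ attained.*
3. *Suppose $\nabla\mathcal H=\mathbf E_0(\mathbf D)+o(|\mathbf D|^{3/2})$, with $\mathbf E_0$ homogeneous of degree one. Then every aligned field has $\rho_i=0$, and the constitutive law is exactly linear along the segment swept by $\mathbf D$.*

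*Proof.* (1) In Case B, the values of $\mathbf D$ fill an open subset of the quadrant $\mathbf k_i\cdot\mathbf D>0$ that comes arbitrarily close to the origin. By analyticity, the type II law then holds in the whole quadrant near the origin. At least one $b_i$ is non-zero, so the term $N_i^{5/2}$ in (4) contradicts analyticity on an edge of the quadrant.

Hence Case A holds on every ray, and by (12) the direction of $\nabla\mathcal H$ is constant along each ray. The level curves of $\mathcal H$ are therefore dilates of one another, so $\mathcal H$ is a function of a norm $N$. Restriction to one ray shows that this function is $U_b$, after rescaling $N$.

(2) Here $\nabla\mathcal H=k(|\mathbf D|)\mathbf D$ and $W=k\,\mathbb 1+k'\,\mathbf D\mathbf D^T/|\mathbf D|$. In Case B, (16) gives $\mathbf q_1\cdot W\mathbf q_2=0$ on an open set. The product $(\mathbf q_1\cdot\mathbf D)(\mathbf q_2\cdot\mathbf D)$ is not constant on any arc of fixed $|\mathbf D|$, so $k'=0$. Then $W$ is constant and (16) forces $\rho_1=\rho_2=0$, a contradiction. In Case A, (12) integrates to (6).

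(3) At $x=0$ we have $\mathbf D=y^2\mathbf q$ and $\mathbf E=\sum\mathbf p_i\,(y^2-2\rho_iy^3+\dots)$. The hypothesis forbids the $y^3$ term, and the $\mathbf p_i$ are independent. ∎

Part 3 applies to every Lagrangian with a Taylor expansion about Maxwell's. The Born–Infeld law $\mathbf E=\mathbf D/\sqrt{1+|\mathbf D|^2/\beta^2}$ is not linear on any ray. Neither is the Euler–Heisenberg law, since its quartic term is proportional to $4\mathcal S^2+7\mathcal P^2$. These two theories have no non-zero aligned field on (9).

## IV. Accelerated black holes

### A. Solution

Back-reaction places no further condition on the theory, and it makes alignment automatic.

**Theorem 2.** *The metric (9) and a smooth non-null field solve (2) and (3) if and only if the field is one of those in Theorem 1 and*

$$
Y=\Phi(y)+\frac1{\ell^2},\qquad X=-\Phi(x),\qquad \Phi''''(u)=\sum_i\frac{24z_i^2}{(1+\rho_iu)^4}.\tag{17}
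$$

*Proof.* The Einstein tensor of (9) is diagonal, with

$$
\begin{aligned}
G^t{}_t=G^y{}_y&=\tfrac12\omega^2X''+\omega(2X'-Y')+3(X+Y),\\
G^x{}_x=G^\varphi{}_\varphi&=\tfrac12\omega^2Y''+\omega(X'-2Y')+3(X+Y).
\end{aligned}
$$

Since $\mathbf E\cdot\mathbf D>0$, the two eigenvalues in (3) differ. The principal planes of $F$ are therefore the coordinate planes, and Theorem 1 applies.

We have $\omega\,\partial_yG^t{}_t=2(G^t{}_t-G^x{}_x)$ and $\omega\,\partial_y\mathcal H=2\mathbf E\cdot\mathbf D$. So the $xx$ equation follows from the $tt$ equation. As $y\to x$, the $tt$ equation gives $X(x)+Y(x)=\ell^{-2}$, which defines $\Phi$. It then reads

$$
2\mathcal H=\tfrac12\omega^2\Phi''(x)+\omega\big[2\Phi'(x)+\Phi'(y)\big]-3\big[\Phi(y)-\Phi(x)\big]
=\frac12\int_x^y(y-u)^2(u-x)\,\Phi''''(u)\,du ,
$$

where the last step is Taylor's formula. Both sides vanish at $y=x$, so the equation is equivalent to its $y$-derivative,

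$$
\int_x^y(y-u)(u-x)\,\Phi''''(u)\,du=\sum_i\frac{4z_i^2\,\omega^3}{(1+\rho_ix)^2(1+\rho_iy)^2}.
$$

Two more $y$-derivatives show that this fixes $\Phi''''$ uniquely. It is solved by (17), because

$$
\int_x^y\frac{(y-u)(u-x)}{(1+\rho u)^4}\,du=\frac{\omega^3}{6(1+\rho x)^2(1+\rho y)^2}.\qquad∎
$$

In particular, the Born–Infeld and Euler–Heisenberg theories have no charged C-metric.

A compact horizon requires two zeros of $X$, which we shift to $x=\pm A$. The general solution of (17) is then

$$
\Phi(u)=(u^2-A^2)\big[\Xi-2mu+(u^2-A^2)Z(u)\big],\tag{18}
$$

where $\Xi$ and $m$ are constants, $Z=\sum_iZ_i$, and

$$
Z_i(u)=4z_i^2\int_0^1\frac{\tau^3\,d\tau}{(1-A^2\rho_i^2\tau^2)^2\,(1+\rho_i\tau u)} .\tag{19}
$$

To check this, use

$$
\partial_u^4\,\frac{(u^2-A^2)^2}{1+cu}=\frac{24(1-A^2c^2)^2}{(1+cu)^5},\qquad \int_0^1\frac{4\tau^3d\tau}{(1+\rho\tau u)^5}=\frac1{(1+\rho u)^4}.
$$

The integral (19) is elementary, and it equals $z_i^2$ when $b_i=0$.

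Now set $y=1/r$ and $x=-A\cos\theta$, and rescale $t\to t/\alpha$ and $\varphi\to\varphi/(AK)$, with the new $\varphi$ of period $2\pi$. The solution becomes

$$
ds^2=\frac1{\Omega^2}\Big[-\frac{f\,dt^2}{\alpha^2}+\frac{dr^2}f+r^2\Big(\frac{d\theta^2}h+h\sin^2\theta\,\frac{d\varphi^2}{K^2}\Big)\Big],\qquad \Omega=1+Ar\cos\theta,\tag{20}
$$

with

$$
\begin{aligned}
f&=(1-A^2r^2)\Big[\Xi-\frac{2m}r+\frac{1-A^2r^2}{r^2}Z(1/r)\Big]+\frac{r^2}{\ell^2},\\
h&=\Xi+2mA\cos\theta-A^2\sin^2\theta\;Z(-A\cos\theta),\\
\mathbf D&=\sum_i\frac{\Omega^2\,\mathbf q_i}{r^2(1-A\rho_i\cos\theta)^2},\qquad
\mathbf E=\sum_i\frac{\Omega^2\,\mathbf p_i}{(r+\rho_i)^2}.
\end{aligned}\tag{21}
$$

One parameter is redundant, because the solution is invariant under

$$
(r,A,m,\Xi,K,\mathbf q,\alpha)\to(r/c,\;cA,\;m/c^3,\;\Xi/c^2,\;K/c^2,\;\mathbf q/c^2,\;\alpha/c).\tag{22}
$$

In the duality-invariant theory (6), with $\mathbf q=(q_e,q_m)$, we have $z^2=e^{-\gamma}(q_e^2+q_m^2)$ and $\mathbf p=e^{-\gamma}\mathbf q$. Setting $b=0$ and $\Xi=1+A^2z^2$ gives the solution of [1]. Setting $\gamma=q_m=0$ gives the RegMax C-metric of [3].

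In the theory (7), $\rho_1=b_1\sqrt{|q_e|}$ and $\rho_2=b_2\sqrt{|q_m|}$, and

$$
\frac BD=\frac{q_m}{q_e}\Big(\frac{1-A\rho_1\cos\theta}{1-A\rho_2\cos\theta}\Big)^2 .
$$

For $\rho_1\neq\rho_2$, acceleration distributes the two fluxes differently over the horizon. No constant duality rotation can make such a field purely electric.

For a slowly accelerating black hole we take $b_i\ge0$, $m>0$, $A\rho_i<1$ and $h>0$. We also require $Y>0$ on $[-A,1/r_+)$, with a simple zero at $1/r_+>A$. By continuity, these conditions hold for small $A$ near any non-extremal spherical AdS black hole of the theory with $m>0$.

### B. Thermodynamics

We use the extended framework of [10,11], in which the string tensions and the pressure $P=3/(8\pi\ell^2)$ may vary. The horizon area, surface gravity, conical deficits and fluxes give

$$
S=\frac{\pi r_+^2}{K(1-A^2r_+^2)},\quad T=\frac{f'(r_+)}{4\pi\alpha},\quad
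\mu_\pm=\frac14\Big[1-\frac{\Xi\pm2mA}K\Big],\quad
\mathbf Q=\sum_i\frac{\mathbf q_i}{K(1-A^2\rho_i^2)} .\tag{23}
$$

For the potentials we apply the Hawking–Ross prescription [12,1] to each term of (11). It subtracts the flux-weighted boundary average of the potential from its horizon value. The $i$-th potential is $\mathbf p_iy/[\alpha(1+\rho_iy)]$, and the weight on the boundary $y=x$ is $(1+\rho_ix)^{-2}$. The average is $-\mathbf p_iA^2\rho_i/[\alpha(1-A^2\rho_i^2)]$, so

$$
\boldsymbol\phi=(\phi_e,\phi_m)=\sum_i\frac{\mathbf p_i\,(1+A^2\rho_ir_+)}{\alpha\,(r_++\rho_i)(1-A^2\rho_i^2)} .\tag{24}
$$

The boundary average vanishes in conformal theories. For electric RegMax, a modified potential consistent with this prescription was reported in [7].

One new quantity enters the first law. Define

$$
\eta=\sum_i\eta_i,\qquad \eta_i=\frac A3\big[Z_i(-A)-Z_i(A)\big],\qquad \hat m=m+\frac32\eta .\tag{25}
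$$

For small $A$ we have $\eta_i\simeq\frac8{15}A^2z_i^2\rho_i$, and $\eta_i=0$ when $b_i=0$.

**Theorem 3.** *Let*

$$
\alpha^2=\Xi\Big(\frac{\hat m}m-A^2\ell^2\Xi\Big),\qquad M=\frac{\hat m-mA^2\ell^2\Xi}{\alpha K},\tag{26}
$$

*and suppose $\alpha^2>0$, as holds for small $A$. Then*

$$
\delta M=T\delta S+\boldsymbol\phi\cdot\delta\mathbf Q+V\delta P-\lambda_+\delta\mu_+-\lambda_-\delta\mu_-+\sum_i\mathcal B_i\,\delta b_i,\tag{27}
$$

$$
M=2TS+\boldsymbol\phi\cdot\mathbf Q-2PV+\frac12\sum_ib_i\mathcal B_i,\tag{28}
$$

*where*

$$
\begin{aligned}
V&=\frac{4\pi}{3K\alpha}\Big[\frac{r_+^3}{(1-A^2r_+^2)^2}+mA^2\ell^4\Xi\Big],\\
\lambda_\pm&=\frac1\alpha\Big[\frac{r_+}{1\pm Ar_+}-\frac{\hat m}\Xi\mp A\ell^2\Xi\pm\frac{3\eta}{4mA}\Big],\\
\mathcal B_i&=\frac{1-A^2r_+^2}{2\alpha K\,b_i\,r_+^2}\,Z_i'(1/r_+).
\end{aligned}\tag{29}
$$

*Proof.* We take $A$, $b_i$ and $z_i$ non-zero; the other cases follow by continuity. All quantities in (27) are invariant under (22), so we may hold $A$ fixed. In this proof, write

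$$
y=\frac1{r_+},\qquad w=y^2-A^2,\qquad \nu=\frac mK=\frac{\mu_--\mu_+}A,\qquad \Delta=\frac\Xi K=1-2(\mu_++\mu_-).
$$

Variations of functions of $y$ are taken at fixed argument.

*Step 1: the horizon.* The horizon equation is $g(y)=0$, where $g=\Xi-2my+wZ+1/(\ell^2w)$. We have $S=\pi/(Kw)$, $4\pi\alpha T=-wg'$ and $g'\delta y=-\delta g$. Therefore

$$
4K\alpha\,T\delta S=g'\,\frac{\delta K}K-\frac{2y}w\,\delta g .
$$

On the horizon, $g'=-2m+wZ'+4yZ+2y(\Xi-2my)/w$. Substituting gives

$$
\begin{aligned}
\alpha T\delta S={}&\frac{\delta\mu_+}{y+A}+\frac{\delta\mu_-}{y-A}-\frac{y\,\delta\ell^{-2}}{2Kw^2}+\delta\nu-\frac{\nu\,\delta K}{2K}\\
&+\frac1{4K}\Big[(wZ'+4yZ)\frac{\delta K}K-2y\,\delta Z\Big].
\end{aligned}\tag{30}
$$

*Step 2: the electromagnetic terms.* By (8), (23) and (24), $\alpha\,\boldsymbol\phi\cdot\delta\mathbf Q=\sum a_i\,\delta n_i$, where

$$
n_i=N_i(\mathbf Q)=\frac{z_i}{K\sigma_i},\qquad a_i=\frac{z_i(y+A^2\rho_i)}{\sigma_i(1+\rho_iy)},\qquad \sigma_i=1-A^2\rho_i^2 .
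$$

We drop the index and claim that each term obeys

$$
\frac1{4K}\Big[(wZ'+4yZ)\frac{\delta K}K-2y\,\delta Z\Big]+a\,\delta n+\frac{wZ'}{2K}\frac{\delta b}b=\frac{3K}4\,\delta\Big(\frac\eta{K^2}\Big).\tag{31}
$$

Use $z^2\tau^4$ as the integration variable in (19). At fixed $b$, the parameter $z$ then appears only in the upper limit. This gives the first two of the derivatives

$$
\frac{\partial Z}{\partial z^2}=\frac1{\sigma^2(1+\rho y)},\qquad
\frac{\partial\eta}{\partial z^2}=\frac{2A^2\rho}{3\sigma^3},\qquad
\frac{\partial n}{\partial z^2}=\frac1{2Kz\sigma^2}.\tag{32}
$$

We also have

$$
wZ'+4yZ+6\eta=4Kan .\tag{33}
$$

Indeed, both sides vanish at $z=0$, and both have the $z^2$-derivative

$$
\frac1{\sigma^2}\Big[-\frac{\rho w}{(1+\rho y)^2}+\frac{4y}{1+\rho y}+\frac{4A^2\rho}\sigma\Big].
$$

It suffices to check (31) for three independent variations of $(K,z,b)$.

* If only $K$ varies, (31) is (33).
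* If only $z$ varies, (31) follows from (32) and $a/z=y/(1+\rho y)+A^2\rho/\sigma$.
* If $\delta z=\epsilon z$ and $\delta b=-\epsilon b/2$, then $\rho$ is fixed. So $\delta Z=2\epsilon Z$, $\delta\eta=2\epsilon\eta$ and $\delta n=\epsilon n$, and (31) is again (33).

Combining (30) and (31) gives, for any choice of $\alpha$,

$$
\alpha\Big(T\delta S+\boldsymbol\phi\cdot\delta\mathbf Q+\sum_i\mathcal B_i\delta b_i\Big)
=\frac{\delta\mu_+}{y+A}+\frac{\delta\mu_-}{y-A}-\frac{y\,\delta\ell^{-2}}{2Kw^2}+\frac{\delta\nu}2+\frac K2\,\delta\chi ,\tag{34}
$$

where $\chi=\hat m/K^2$.

*Step 3: the mass.* Equation (26) says that $M^2=\nu\chi/\Delta-A^2\ell^2\nu^2$ and $\alpha=MK\Delta/\nu$. Hence

$$
\alpha\,\delta M=\frac K2\delta\chi+\Big(\frac{\hat m}{2m}-A^2\ell^2\Xi\Big)\delta\nu-\frac{\hat m}{2\Xi}\delta\Delta+\frac{mA^2\ell^4\Xi}{2K}\,\delta\ell^{-2}.
$$

Subtract (34), and express $\delta\nu$, $\delta\Delta$ and $\delta\ell^{-2}$ through $\delta\mu_\pm$ and $\delta P$. The result is (27) with (29).

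Finally, $(M,S,\mathbf Q,P,\mu_\pm,b_i)$ have length dimensions $(1,2,1,-2,0,\frac12)$. Applying (27) to an overall rescaling gives (28). ∎

For $b_i=0$, the quantities $\alpha$, $M$, $V$ and $\lambda_\pm$ reduce to those of [1]. There the mass was computed by the conformal method [13], so we compare the two.

The Weyl tensor of (9) is governed by the single scalar $\omega^2[\Phi''(y)-\Phi''(x)]$, which tends to $\omega^3\Phi'''(x)$ at the boundary. Projecting onto the boundary normal and onto $\partial_t$ brings in the factor $\ell^2(2Y-X)=2+3\ell^2\Phi$. The conformal mass is therefore

$$
M_c=-\frac1{48AK\alpha}\int_{-A}^A\Phi'''\,(2+3\ell^2\Phi)\,dx=\frac{m+\eta-mA^2\ell^2\Xi}{\alpha K}.\tag{35}
$$

Here we used that the integral equals $[\,2\Phi''-\frac32\ell^2\Phi'^2\,]_{-A}^{A}$. Thus $M-M_c=\eta/(2\alpha K)$. A different normalization of time cannot remove this mismatch.

**Theorem 4.** *Suppose $mA\ne0$ and some $\rho_i\ne0$. Then no smooth positive function $\alpha$ of the parameters gives $\delta M_c=T\delta S+\boldsymbol\phi\cdot\delta\mathbf Q$ on an open set of solutions, even at fixed $\mu_\pm$, $P$ and $b_i$.*

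*Proof.* With $A$, $\nu$, $\Delta$, $\ell$ and $b_i$ fixed, the free parameters are $K$ and $\mathbf q$. By (34), the proposed law reads $\delta M_c=(K/2\alpha)\,\delta\chi$, and $\delta\chi\neq0$ by (32). So $M_c$ and $K/\alpha$ are locally functions of $\chi$ alone. The same is then true of

$$
\frac{\alpha M_c}K=\chi-\frac\eta{2K^2}-A^2\ell^2\nu\Delta .
$$

Since $\chi=\nu/K+3\eta/(2K^2)$, both $\eta/K^2$ and $\nu/K$ are functions of $\chi$. Hence $\delta K\wedge\delta\eta=0$. But by (32), $\eta$ varies with $z_i$ at fixed $K$ whenever $A\rho_i\ne0$. ∎

## V. Summary

For strictly convex NLE, every C-metric with a non-null field is given by (11) and (17), with a constitutive law of the form (5) on the field values it attains. The solutions of [1,3] and the C-metrics of conformal theories [5] are special cases of type I. The non-conformal dyons of type I and the type II black holes with $\rho_1\ne\rho_2$ are, to our knowledge, new. Duality invariance selects the two-parameter theory (6), which is the extension of RegMax asked for in [3].

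These black holes obey the exact first law (27), with the usual entropy and the Hawking–Ross potentials. Outside the conformal case, the mass in such a law cannot be the conformal mass. We obtained $M$ by integrating the first law and matching to [1]. As in Maxwell's theory, the first law alone still allows $M$ to be replaced by a function of $M$, $\mu_\pm$ and the couplings, with a compensating change of $\alpha$. We do not have an independent boundary derivation of the term $\eta/(2\alpha K)$.

The classification concerns metrics of the form (9). It does not exclude accelerated Born–Infeld black holes, but it shows that they need a more general geometry. Adding rotation also remains open; even in ModMax, rotating black holes have been constructed analytically only in perturbation theory [14].
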